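\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Sd}{\mathbb S^d}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\ee}{\mathbf e}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\title[The Kuramoto mean field game on spheres]{Uniqueness and global attraction of synchronized equilibria in the Kuramoto mean field game on spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Kuramoto mean field game on a sphere of arbitrary dimension. For discounted and for ergodic costs, we prove that the self-consistency map is strictly concave, so that the synchronized stationary equilibrium is unique up to rotations. Munoz proved this for the discounted game on the circle. We then determine the long time behavior of every time-dependent equilibrium of the discounted game. Unless its order parameter vanishes identically, a supercritical equilibrium converges exponentially fast to a single synchronized state. At and below the critical coupling we find the exact decay rate of the order parameter. Finally, we show that a uniformly distributed population can synchronize if and only if the coupling exceeds a second explicit threshold. The dynamical results are new also on the circle.
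\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A mean field game (MFG) models a continuum of small players, each of whom optimizes against the distribution of the whole population \cite{LL,HMC}. If the players are rewarded for resembling one another, equilibria need not be unique. One then wants to list the stationary equilibria, and to decide which of them a time-dependent equilibrium approaches. We do both for the Kuramoto MFG of Carmona, Cormier, and Soner \cite{CCS}, which originates in \cite{YMMS}, and for its analogue on every sphere.

Let $d\geq1$, let $\Sd\subset\R^{d+1}$ be the unit sphere, and let $dx$ be the uniform probability measure on it. We identify a measure with its density relative to $dx$. The \emph{order parameter} of $\mu\in\mathcal P(\Sd)$ is
\[
M(\mu):=\int x\,\mu(dx)\in\R^{d+1}.
\]
The state $X_t\in\Sd$ of a player is a diffusion with generator $\frac{\sigma^2}2\Delta+\alpha_t\cdot\nabla$. Given the population flow $(\mu_t)$, the player selects the tangent drift $\alpha$ so as to minimize
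\[
\E\int_0^\infty e^{-\beta t}\Bigl(\kappa\bigl(1-X_t\cdot M(\mu_t)\bigr)+\tfrac12|\alpha_t|^2\Bigr)dt ,
\]
where $\beta,\sigma,\kappa>0$. Since $1-x\cdot M(\mu)=\int\frac12|x-y|^2\mu(dy)$, the case $d=1$ is the model of \cite{CCS}. By dynamic programming, Nash equilibria correspond to solutions of
\begin{equation}\label{eq:MFG}
\begin{cases}
-\Phi_t+\beta\Phi-\frac{\sigma^2}2\Delta\Phi+\frac12|\nabla\Phi|^2=\kappa\bigl(1-x\cdot M(\mu_t)\bigr),\\[2pt]
\partial_t\mu_t=\frac{\sigma^2}2\Delta\mu_t+\dv(\mu_t\nabla\Phi).
\end{cases}
\end{equation}
An \emph{equilibrium flow} is a weakly continuous curve $(\mu_t)_{t\geq0}$ in $\mathcal P(\Sd)$ which solves the second equation weakly, with $\Phi$ the bounded classical solution of the first. The initial law is arbitrary. We call the flow \emph{incoherent} if $M(\mu_t)=0$ for all $t$. In that case $\Phi$ is constant, so the incoherent flows are exactly the heat flows with $M(\mu_0)=0$.

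For stationary equilibria we also allow $\beta=0$, which is the ergodic game. Given $\gamma\geq0$ and $\ee\in\Sd$, let $\mu^{\gamma,\ee}$ be the probability density proportional to $\exp(-2\phi/\sigma^2)$, where
\[
\beta\phi-\frac{\sigma^2}2\Delta\phi+\frac12|\nabla\phi|^2+\gamma\,x\cdot\ee\quad\text{is constant on }\Sd .
\]
This is the invariant law of a player who responds optimally to the field $\gamma\ee$. The stationary equilibria are therefore the measures $\mu^{\gamma,\ee}$ for which $\gamma$ is a fixed point of the \emph{self-consistency map}
\[
F_\kappa(\gamma):=\kappa\,M(\mu^{\gamma,\ee})\cdot\ee .
\]
The fixed point $0$ gives the uniform law, and all other stationary equilibria are called \emph{synchronized}. Two values of the coupling will matter:
\begin{equation}\label{eq:thresholds}
\kappa_c:=\frac{(d+1)\sigma^2}{2}\Bigl(\beta+\frac{d\sigma^2}2\Bigr),
\qquad
\kappa_s:=\kappa_c+\frac{d+1}{4d}\,\beta^2 .
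\end{equation}

The earlier results concern $d=1$. In \cite{CCS}, synchronized equilibria were constructed for $\kappa>\kappa_c$, and $F_\kappa$ was conjectured to be concave. Cesaroni and Cirant \cite{CC} proved uniqueness in the ergodic game for large $\kappa$. Munoz \cite{Mun} proved the conjecture, and with it uniqueness for all $\kappa>\kappa_c$, when $\beta>0$. He also predicted that his method would apply to the ergodic game on the circle.

Less is known about the dynamics. H\"ofer \cite{Hof} found a Lyapunov functional for discounted potential games on tori. He deduced that limit points of equilibrium flows are stationary, and that all flows converge to the uniform law when $\kappa<\kappa_c$. For $\kappa>\kappa_c$, combining \cite{Hof} with \cite{Mun} identifies the possible limit points. It does not tell whether a flow synchronizes, whether its phase converges, or at what rate. Local turnpike estimates for finite horizons are proved in \cite{CC} for even solutions and large $\kappa$, and the non-even case is left open there; see \cite{CDB} for a general local theory.

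Our first result extends the theorem of \cite{Mun} to all dimensions and all discount rates.

\begin{theorem}\label{thm:static}
Let $d\geq1$, $\beta\geq0$, and $\sigma,\kappa>0$.
\begin{enumerate}
\item[\textup{(i)}] We have $F_\kappa''<0$ on $(0,\infty)$.
\item[\textup{(ii)}] If $\kappa\leq\kappa_c$, the only stationary equilibrium is uniform. If $\kappa>\kappa_c$, the synchronized equilibria form a single orbit $\{\mu_{\kappa,\ee}:\ee\in\Sd\}$ of the rotation group, indexed by the direction of the order parameter. The map $\kappa\mapsto\mu_{\kappa,\ee}\in C^\infty(\Sd)$ is smooth on $(\kappa_c,\infty)$ and tends to $1$ as $\kappa\downarrow\kappa_c$.
\end{enumerate}
\end{theorem}

The second result describes all equilibrium flows. It requires no symmetry and no closeness to a stationary state.

\begin{theorem}\label{thm:dynamic}
Let $d\geq1$ and $\beta,\sigma,\kappa>0$, and let $(\mu_t)$ be an equilibrium flow which is not incoherent, for instance any equilibrium flow with $M(\mu_0)\neq0$. There is $\ee\in\Sd$ such that the following holds as $t\to\infty$, for every $j\geq0$.
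\begin{enumerate}
\item[\textup{(i)}] If $\kappa>\kappa_c$, then $\|\mu_t-\mu_{\kappa,\ee}\|_{C^j}=O(e^{-\omega_*t})$, where $\omega_*>0$ depends only on $d,\beta,\sigma,\kappa$.
\item[\textup{(ii)}] If $\kappa=\kappa_c$, then $\|\mu_t-1\|_{C^j}=O(t^{-1/2})$ and, with $\lambda=2\beta/\sigma^2$,
\[
\sqrt t\,M(\mu_t)\to\Bigl(\frac{(d+3)\lambda}{d(d+1)\sigma^2\Lambda}\Bigr)^{1/2}\ee,
\qquad \Lambda:=2d+\lambda-\frac d{2d+2+\lambda}.
\]
\item[\textup{(iii)}] If $\kappa<\kappa_c$, then $\|\mu_t-1\|_{C^j}$ decays exponentially, and $e^{\vartheta t}M(\mu_t)$ converges to a positive multiple of $\ee$, where $\vartheta>0$ solves $\vartheta(\vartheta+\beta)=\frac d{d+1}(\kappa_c-\kappa)$.
\end{enumerate}
\end{theorem}

If $M(\mu_0)=0$, the heat flow is an equilibrium. The players may nevertheless synchronize because each expects the others to do so. From the uniform law, this becomes possible exactly above $\kappa_s$.

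\begin{theorem}\label{thm:second}
Let $d\geq1$ and $\beta,\sigma,\kappa>0$.
\begin{enumerate}
\item[\textup{(i)}] If $\kappa\leq\kappa_s$, the only equilibrium flow that starts from the uniform law is constant.
\item[\textup{(ii)}] If $\kappa>\kappa_s$, then every $\mu_0\in\mathcal P(\Sd)$ is the initial law of an equilibrium flow that converges to a synchronized equilibrium.
\end{enumerate}
\end{theorem}

For oscillators with prescribed McKean--Vlasov dynamics, a trichotomy like that of Theorem~\ref{thm:dynamic} was proved on spheres by Frouvelle and Liu \cite{FL}; see also \cite{GPP} for the circle. H\"ofer and Soner \cite{HS} analyzed a two-state version of the game, where the MFG system is a planar ODE. They found a second threshold there, at $\kappa_c+\beta^2/4$, and $\kappa_s$ is its counterpart for \eqref{eq:MFG}. The assumption $\beta>0$ cannot be dropped from Theorem~\ref{thm:dynamic} (Remark~\ref{rem:waves}). We make no claim about the number of equilibrium flows issued from a general initial law.

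\subsection{Overview of the proof}

We multiply time by $\sigma^2/2$ and put
\[
\lambda:=\frac{2\beta}{\sigma^2},\qquad k:=\frac{4\kappa}{\sigma^4},\qquad
k_c:=(d+1)(d+\lambda),\qquad k_s:=\frac{d+1}d\Bigl(d+\frac\lambda2\Bigr)^2 .
\]
The last two numbers correspond to \eqref{eq:thresholds}. For $h:=\frac2{\sigma^2}(\kappa/\beta-\Phi)$, the system \eqref{eq:MFG} becomes
\begin{gather}
h_t+\Delta h+\tfrac12|\nabla h|^2-\lambda h+\xi(t)\cdot x=0,\label{eq:HJB}\\
m_t=\Delta m-\dv(m\nabla h),\qquad \xi(t)=kM(m(t)).\label{eq:FP}
\end{gather}
The stationary response $f^\xi=\exp h^\xi$ to a constant field $\xi\in\R^{d+1}$ is determined, for $\lambda\geq0$, by
\begin{equation}\label{eq:cell}
\Delta h+\tfrac12|\nabla h|^2-\lambda h+\xi\cdot x=c,\qquad \int e^h\,dx=1,
\end{equation}
where the constant $c$ is also unknown. By symmetry $M(f^{\zeta\ee})=A(\zeta)\ee$ for a scalar function $A$, and $F_\kappa(\gamma)=\kappa A(4\gamma/\sigma^4)$.

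For Theorem~\ref{thm:static} we follow the plan of \cite{Mun}. The splitting of $A''$ into a gradient moment and a cubic moment, the shape properties to aim for, and the folding argument for the gradient moment all come from that paper. Two steps need different arguments. The first is to show that the optimal drift of the coordinate $s=x\cdot\ee$ is concave in $s$. On the circle this follows from concavity of the feedback as a function of the angle. For $d\geq2$ we derive it from a chain of five sign conditions, each of which follows from its predecessors by a maximum principle. The second is the cubic moment, which \cite{Mun} treats through a skewness inequality for monotone densities on $[0,\pi]$. We show instead that a concave drift forces the law of $s$ to be negatively skewed, and then use van Zwet's comparison of skewness \cite{vZ}.

For Theorem~\ref{thm:dynamic} we use H\"ofer's functional, together with a bound on the distance from $m(t)$ to $f^{\xi(t)}$ in terms of the speed of $\xi$. Strict concavity makes the synchronized orbit nondegenerate, and this yields exponential decay of the dissipation. Near the uniform law, the first spherical harmonics of $m$ and $h$ satisfy a perturbed linear ODE, from which we read off the remaining assertions. Theorem~\ref{thm:second} rests on a transport inequality for the order parameter and a Hardy inequality in time.

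\section{Preliminaries}\label{sec:prelim}

\begin{proposition}[The stationary response]\label{prop:cell}
Let $\lambda\geq0$. For each $\xi\in\R^{d+1}$, problem \eqref{eq:cell} has exactly one solution $(h^\xi,c)\in C^\infty(\Sd)\times\R$. It depends smoothly on $\xi$, and $c=c(|\xi|)$. Moreover, $h^{\zeta\ee}$ depends on $x$ only through $s=x\cdot\ee$, and it is a smooth function of $(\zeta,s)\in[0,\infty)\times[-1,1]$.
\end{proposition}

\begin{proof}
If $\lambda=0$, let $e^{h/2}$ be the positive normalized ground state of $-2\Delta-\xi\cdot x$. If $\lambda>0$, the equation $2\Delta\psi+(\xi\cdot x-2\lambda\log\psi)\psi=0$ has a smooth solution between the constant subsolution $e^{-|\xi|/(2\lambda)}$ and the constant supersolution $e^{|\xi|/(2\lambda)}$. Adding a constant to $2\log\psi$ gives a solution of \eqref{eq:cell}.

For the difference $\chi=h_1-h_2$ of two solutions, $\Delta\chi+\frac12\nabla(h_1+h_2)\cdot\nabla\chi-\lambda\chi$ is constant. By the strong maximum principle $\chi$ is constant, and the normalization makes it zero.

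The operator $\mathcal L:=\Delta+\nabla h\cdot\nabla$ is self-adjoint and nonpositive in $L^2(e^hdx)$, and its kernel consists of the constants. Hence the linearization $(\chi,c_1)\mapsto\bigl((\mathcal L-\lambda)\chi-c_1,\int\chi e^h\bigr)$ of \eqref{eq:cell} is an isomorphism from $C^{j+2,1/2}\times\R$ to $C^{j,1/2}\times\R$ for every $j$. Smooth dependence follows from the implicit function theorem, and the symmetries follow from uniqueness. Finally, along a great circle through $\ee$, the function $h^{\zeta\ee}$ is smooth, even, and $2\pi$-periodic in the angle $\varphi$, where $s=\cos\varphi$. The operator $\partial_s=-(\sin\varphi)^{-1}\partial_\varphi$ acts continuously on such functions, which gives smoothness up to $s=\pm1$.
\end{proof}

Until the end of Section~\ref{sec:static} we regard $h=h^{\zeta\ee}$ as a function of $s$. Primes denote $s$-derivatives, except on functions of $\zeta$ alone. Set
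\[
a:=1-s^2,\qquad U:=h',\qquad g:=aU,\qquad b:=g-d\,s,\qquad w:=\partial_\zeta h,\qquad Z:=w' .
\]
On functions of $s$ we have $\Delta\chi=a\chi''-d\,s\chi'$ and $\mathcal L\chi=a\chi''+b\chi'$, and \eqref{eq:cell} reads
\begin{equation}\label{eq:radial}
aU'-d\,sU+\tfrac12aU^2-\lambda h+\zeta s=c(\zeta).
\end{equation}
At $\zeta=0$ we have $h=0$ and $c=A=0$. We write $\E$ for the expectation under $f^{\zeta\ee}$, so that $A=\E[s]$. The variable $s$ has a density $p$ proportional to $e^ha^{d/2-1}$, and
\begin{equation}\label{eq:ibp}
\E[\psi\,\mathcal L\chi]=-\E[a\psi'\chi'] .
\end{equation}

The equations below have zeroth-order coefficients of unknown sign. We handle them by continuation in $\zeta$.

\begin{lemma}[Persistence of positivity]\label{lem:cont}
Let $Y,B,V$ be smooth functions of $(\zeta,s)\in[0,\infty)\times[-1,1]$. Assume that $B(\zeta,1)\leq0\leq B(\zeta,-1)$, that $V(0,\cdot)<0$, and that
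\[
aY''+BY'+VY<0\quad\text{on }[-1,1]\text{ for all }\zeta>0 .
\]
Then $Y>0$ on $[-1,1]$ for all $\zeta>0$.
\end{lemma}

\begin{proof}
At a minimum point of $Y(\zeta,\cdot)$ we have $aY''+BY'\geq0$. This includes the endpoints, where $a=0$ and $BY'\geq0$. For $\zeta>0$ it follows that $VY<0$ at that point. Thus the continuous function $\zeta\mapsto\min Y(\zeta,\cdot)$ has no zero in $(0,\infty)$. It is positive for small $\zeta>0$, because $V<0$ there.
\end{proof}

\section{The second derivative and shape estimates}\label{sec:shape}

\subsection{The second derivative}

The following identity and its proof are those of \cite[Lemma 3.1]{Mun}. The normalization in \eqref{eq:cell} lets us include $\lambda=0$.

\begin{lemma}[Derivatives of $A$]\label{lem:A}
We have $\E[w]=0$, $c'=A$, $A'>0$, $A'(0)=1/k_c$, and
\begin{equation}\label{eq:A2}
A''=3\,\E[waZ^2]+\lambda\,\E[w^3].
\end{equation}
\end{lemma}

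\begin{proof}
Since $\partial_\zeta e^h=we^h$, the normalization gives $\E[w]=0$. The $\zeta$-derivative of \eqref{eq:radial} is $(\mathcal L-\lambda)w=c'-s$. Taking expectations shows that $c'=A$, so
\begin{equation}\label{eq:w}
aZ'+bZ-\lambda w=A-s .
\end{equation}
By \eqref{eq:ibp},
\begin{equation}\label{eq:A1}
A'=\E[(s-A)w]=\E[aZ^2+\lambda w^2].
\end{equation}
This is positive, since $w$ is not constant by \eqref{eq:w}. At $\zeta=0$ we have $w=s/(d+\lambda)$ and $\E[s^2]=1/(d+1)$, whence $A'(0)=1/k_c$. One more $\zeta$-derivative gives $(\mathcal L-\lambda)w_\zeta=A'-aZ^2$. Testing this against $w$, we find $\E[aZZ_\zeta+\lambda ww_\zeta]=\E[waZ^2]$. The derivative of \eqref{eq:A1} is therefore $2\E[waZ^2]+\E[w(aZ^2+\lambda w^2)]$.
\end{proof}

\subsection{Shape estimates}

Note that $b(\pm1)=\mp d$. In each use of Lemma~\ref{lem:cont}, this gives the condition on $B$, while $V(0,\cdot)$ is a negative constant because $U=0$ at $\zeta=0$.

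\begin{lemma}[Concavity of the drift]\label{lem:drift}
For $\zeta>0$ we have $U>0$, $(sU)'\geq0$, and $b''=g''<0$ on $[-1,1]$.
\end{lemma}

\begin{proof}
Three successive differentiations of \eqref{eq:radial} give
\begin{align}
aU''+(b-2s)U'-(d+\lambda+sU)U&=-\zeta,\label{eq:U0}\\
aU'''+(b-4s)U''+(g'-2sU-2d-2-\lambda)U'&=U^2,\label{eq:U1}\\
aU''''+(b-6s)U'''+(3g'-3d-6-\lambda)U''&=6U'(sU)'.\label{eq:U2}
\end{align}
Lemma~\ref{lem:cont} yields $U>0$ from \eqref{eq:U0}, and then $U'<0$ from \eqref{eq:U1}.

Suppose that $d\geq2$, and let $G:=(1+s)U$. After multiplication by $1+s$, equation \eqref{eq:U0} becomes
\[
aG''+(b-2)G'-UG-(d-2)U-\lambda G+\zeta(1+s)=0 .
\]
We differentiate twice, using $(UG)'=2UG'-U^2$, $G'-U=(1+s)U'$, and
\begin{equation}\label{eq:gG}
g''=(1-s)G''-2G' .
\end{equation}
The results are
\begin{equation}\label{eq:G1}
aG'''+(b-2-2s)G''+(g'-2U-d-\lambda)G'=(d-2)U'-U^2-\zeta
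\end{equation}
and
\begin{multline}\label{eq:G2}
aG''''+(b-2-4s)G'''+\bigl(2g'+(1-s)G'-2U-2d-2-\lambda\bigr)G''\\
=2(G')^2+2(1+s)(U')^2+(d-2)U'' .
\end{multline}
Now apply Lemma~\ref{lem:cont} three more times. The right side of \eqref{eq:G1} is negative, so $G'>0$ and $(sU)'=G'-U'>0$. Hence the right side of \eqref{eq:U2} is negative, so $U''>0$. Hence the right side of \eqref{eq:G2} is positive, so $G''<0$. By \eqref{eq:gG}, $g''<0$.

For $d=1$ we use concavity in the angle, as in \cite[Lemma 3.2]{Mun}. The function $u(\varphi):=\sin\varphi\,U(\cos\varphi)$ solves $-u_{\varphi\varphi}+uu_\varphi+\lambda u=\zeta\sin\varphi$, and
\[
u_\varphi=sU-aU',\qquad u_{\varphi\varphi}=-Y\sin\varphi,\qquad Y:=U+3sU'-aU'' .
\]
Differentiating the equation for $u$ twice and dividing by $\sin\varphi$ gives
\[
aY''+(b-2s)Y'-(1+\lambda+4sU-3aU')Y=-\zeta .
\]
So $Y>0$ by Lemma~\ref{lem:cont}, and $u$ is concave on $[0,\pi]$. As $u(0)=u(\pi)=0$, this implies $|u_\varphi|\leq u/\min(\varphi,\pi-\varphi)\leq U$. Therefore $a(sU)'=U-su_\varphi\geq0$, and $g''=-Y-(sU)'<0$.
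\end{proof}

\begin{lemma}[Shape of $w$]\label{lem:Z}
For $\zeta>0$ we have $Z>0$, $Z'<0$, and $(e^hZ)'\geq0$ on $[-1,1]$.
\end{lemma}

\begin{proof}
The first two derivatives of \eqref{eq:w} are
\begin{align*}
aZ''+(b-2s)Z'+(b'-\lambda)Z&=-1,\\
aZ'''+(b-4s)Z''+(2b'-2-\lambda)Z'&=-b''Z .
\end{align*}
Lemmas~\ref{lem:cont} and~\ref{lem:drift} give $Z>0$ and then $Z'<0$.

In terms of $\Sigma:=Z'+UZ=e^{-h}(e^hZ)'$, equation \eqref{eq:w} is $a\Sigma-d\,sZ-\lambda w=A-s$. Differentiating and substituting $Z'=\Sigma-UZ$, we obtain
\[
\bigl(a^{1+d/2}\Sigma\bigr)'=a^{d/2}Z\Bigl(d+\lambda-d\,sU-\frac1Z\Bigr).
\]
The last factor is strictly decreasing. Since $a^{1+d/2}\Sigma$ vanishes at $\pm1$, it first increases and then decreases. Thus $\Sigma\geq0$.
\end{proof}

\section{Proof of Theorem~\ref{thm:static}}\label{sec:static}

Fix $\zeta>0$. We show that both moments in \eqref{eq:A2} are negative.

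\subsection{The gradient moment}

We adapt the folding argument of \cite[Section 4.1]{Mun}.

\begin{proposition}[The gradient moment is negative]\label{prop:gradient}
We have $\E[waZ^2]<0$.
\end{proposition}

\begin{proof}
The function $w$ is strictly increasing with mean zero, so it has a single zero $s_0$. Since $Z$ is positive and decreasing, $w\,(Z^2-Z(s_0)^2)\leq0$. Consequently
\[
\E[waZ^2]\leq Z(s_0)^2\,\E[wa]=-Z(s_0)^2\,\E[ws^2],
\]
and it suffices to prove that $\E[ws^2]>0$.

On $[0,1]$ put $\rho(s):=e^{h(-s)-h(s)}$ and $\tilde w(s):=w(s)+\rho(s)w(-s)$. Then $\E[\psi w]=\int_0^1\psi\tilde wp$ for every even continuous $\psi$. In particular $\int_0^1\tilde wp=0$, so $\tilde w$ vanishes at some $s_1\in(0,1)$. We have
\[
\tilde w'(s)=\bigl(Z(s)-\rho(s)Z(-s)\bigr)+\rho'(s)w(-s).
\]
The first term is nonnegative because $e^hZ$ is nondecreasing, and $\rho'<0$ because $U>0$. At any zero of $\tilde w$ in $(0,1)$, the inequality $w(-s)<w(s)$ forces $w(-s)<0$, so that $\tilde w'>0$ there. Hence $s_1$ is the only zero in $(0,1)$, and $\tilde w$ has the sign of $s-s_1$. It follows that $\E[ws^2]=\int_0^1(s^2-s_1^2)\tilde wp>0$.
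\end{proof}

\subsection{The cubic moment}

We use the following fact twice. If a continuous function $\psi\not\equiv0$ is orthogonal in $L^2(p)$ to $1$ and to a strictly increasing continuous function $\chi$, then it changes sign at least twice in $(-1,1)$. Otherwise $\psi\,(\chi-\chi(s_*))$ would have constant sign and zero mean for some $s_*$.

\begin{lemma}[Skewness from a concave drift]\label{lem:skew}
We have $\E[(s-A)^3]<0$.
\end{lemma}

\begin{proof}
Let $y:=s-A$ and $m_j:=\E[y^j]$. The quadratic polynomial $\psi:=y^2-(m_3/m_2)y-m_2$ is orthogonal to all affine functions, so it has two roots in $(-1,1)$. Let $\ell$ be the affine function that agrees with $b$ at these roots. By Lemma~\ref{lem:drift}, $(b-\ell)\psi\leq0$, and thus $\E[b\psi]\leq0$. Since $b=\mathcal Ls$, formula \eqref{eq:ibp} and the identity $a=1-A^2-2Ay-y^2$ give
\[
0\leq-\E[b\psi]=\E[a\psi']=-4Am_2-\Bigl(2+\frac{\E[a]}{m_2}\Bigr)m_3 .
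\]
By Lemma~\ref{lem:A} we have $A>0$, and therefore $m_3<0$.
\end{proof}

\begin{proposition}[The cubic moment is negative]\label{prop:cubic}
We have $\E[w^3]<0$.
\end{proposition}

\begin{proof}
An increasing concave transformation cannot increase skewness \cite{vZ}. We include the short argument. Let $X$ and $W$ be the positive multiples of $s-A$ and $w$ with variance one. By Lemma~\ref{lem:Z}, both are strictly increasing and $X-W$ is strictly convex. Also, $X-W$ is orthogonal to $1$ and to $X+W$. So it has exactly two zeros $s_1<s_2$, is negative between them, and is positive outside $[s_1,s_2]$.

Put $x_i:=X(s_i)=W(s_i)$, and let $\Pi$ be a polynomial with $\Pi'(x)=3(x-x_1)(x-x_2)$. On the three successive intervals we have
\[
W<X<x_1,\qquad x_1<X<W<x_2,\qquad x_2<W<X .
\]
In each case $\Pi(W)\leq\Pi(X)$. The first two moments of $X$ and $W$ agree, so $\E[W^3]\leq\E[X^3]$. The latter is negative by Lemma~\ref{lem:skew}.
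\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:static}]
Part (i) follows from \eqref{eq:A2} and Propositions~\ref{prop:gradient} and~\ref{prop:cubic}. The synchronized equilibria are the densities $f^{\zeta\ee}$ with $\zeta>0$ and $\zeta/A(\zeta)=k$. Strict concavity and $A(0)=0$ give $A-\zeta A'>0$, so $\zeta/A(\zeta)$ has positive derivative. This quotient tends to $k_c$ as $\zeta\downarrow0$, and it is unbounded because $A\leq1$. It is therefore a diffeomorphism of $(0,\infty)$ onto $(k_c,\infty)$. Denote the inverse by $\zeta_*(k)$. With $\mu_{\kappa,\ee}:=f^{\zeta_*(k)\ee}$, part (ii) follows from Proposition~\ref{prop:cell}.
\end{proof}

We record two consequences for the free energy
\[
\mathcal F(m):=\lambda\int m\log m+\frac12\int|\nabla\log m|^2m-\frac k2|M(m)|^2
\]
of a smooth positive probability density. Let $\mathcal D(m|f):=\lambda\int m\log\frac mf+\frac12\int|\nabla\log\frac mf|^2m\geq0$. Expanding the square, integrating by parts, and using \eqref{eq:cell}, we get
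\[
\mathcal F(m)=\mathcal D(m|f^\eta)+\eta\cdot M(m)-c(|\eta|)-\frac k2|M(m)|^2\qquad\text{for all }\eta\in\R^{d+1}.
\]
The choice $\eta=kM(m)$ gives
\begin{equation}\label{eq:F-split}
\mathcal F(m)=\mathcal D\bigl(m\big|f^{kM(m)}\bigr)+\Psi\bigl(k|M(m)|\bigr),\qquad \Psi(\zeta):=\frac{\zeta^2}{2k}-c(\zeta).
\end{equation}
Here $\Psi'=\zeta/k-A$ vanishes only at $0$ and, if $k>k_c$, at $\zeta_*$, where $\Psi''>0$. On the other hand, concavity gives $A\leq\zeta/k_c$, and hence $c\leq\zeta^2/(2k_c)$. The choice $\eta=k_cM(m)$ then yields
\begin{equation}\label{eq:F-lower}
\mathcal F(m)\geq\tfrac12(k_c-k)|M(m)|^2 .
\end{equation}

\section{Proof of Theorem~\ref{thm:dynamic}}\label{sec:dynamic}

From now on $\lambda>0$. We first recall the standard bounds. For a continuous field with $|\xi|\leq k$, equation \eqref{eq:HJB} has a unique bounded classical solution. By the comparison principle, the solutions for two fields satisfy
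\begin{equation}\label{eq:comparison}
\|h_1(t)-h_2(t)\|_\infty\leq\int_t^\infty e^{-\lambda(\tau-t)}|\xi_1(\tau)-\xi_2(\tau)|\,d\tau .
\end{equation}
Any $x\in\Sd$ is mapped to any $y\in\Sd$ by a rotation that moves no point of $\Sd$ by more than $|x-y|$. Comparing $h$ with its rotated copy thus gives
\begin{equation}\label{eq:grad}
\|\nabla h(t)\|_\infty\leq\lambda^{-1}\sup_{\tau\geq t}|\xi(\tau)| .
\end{equation}
By parabolic regularity, all spatial derivatives of $h$ are bounded for $t\geq0$, and all spatial derivatives of $m$ are bounded for $t\geq1$. By the Harnack inequality, $1/m$ is bounded for $t\geq1$. These bounds depend only on $d,\lambda,k$ and the order of differentiation. The same holds for the constants $C$ in Sections~\ref{subsec:frozen} and~\ref{subsec:sync}.

We fix a solution of \eqref{eq:HJB}--\eqref{eq:FP} and write $M(t)=M(m(t))$. Viewing gradients as vectors in $\R^{d+1}$, we have
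\begin{equation}\label{eq:Mdot}
\dot M=-d\,M+\int m\nabla h .
\end{equation}

\subsection{Comparison with a frozen field}\label{subsec:frozen}

For $\omega>0$ and $|\eta|\leq k$, define
\[
\delta_\eta(t):=e^{-\omega t}+\sup_{\tau\geq0}e^{-\omega|t-\tau|}|\xi(\tau)-\eta| .
\]

\begin{lemma}[Freezing the field]\label{lem:frozen}
There is $\omega=\omega(d,\lambda,k)>0$ such that, for $|\eta|\leq k$, $t\geq2$, and $j\geq0$,
\[
\|\nabla h(t)-\nabla h^\eta\|_{C^j}+\|m(t)-f^\eta\|_{C^j}\leq C_j\,\delta_\eta(t).
\]
\end{lemma}

\begin{proof}
The densities $f=f^\eta$ are uniformly bounded above and below, so the spectral gaps of the operators $\Delta+\nabla h^\eta\cdot\nabla$ have a common lower bound $\omega_0>0$. Fix $\omega$ with $0<2\omega<\min(\lambda,\omega_0)$, and note that $\delta_\eta(\tau)\leq e^{\omega|t-\tau|}\delta_\eta(t)$.

The function $\bar h:=h^\eta+c(|\eta|)/\lambda$ solves \eqref{eq:HJB} for the constant field $\eta$. By \eqref{eq:comparison}, $\chi:=h-\bar h$ satisfies $\|\chi(t)\|_\infty\leq\delta_\eta(t)/(\lambda-\omega)$. It solves the linear equation
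\[
\chi_t+\Delta\chi+\tfrac12\nabla(h+\bar h)\cdot\nabla\chi-\lambda\chi=(\eta-\xi(t))\cdot x,
\]
so interior estimates on $[t,t+1]$ give $\|\chi(t)\|_{C^j}\leq C_j\delta_\eta(t)$ for all $t\geq0$.

Next, $v:=m-f$ has integral zero and solves $v_t=\dv\bigl(f\nabla(v/f)\bigr)-\dv(m\nabla\chi)$. Testing against $v/f$ and using Young's inequality, we find for $t\geq1$ that
\[
\frac d{dt}\int\frac{v^2}f\leq-\int f\Bigl|\nabla\frac vf\Bigr|^2+\int\frac{m^2}f|\nabla\chi|^2\leq-\omega_0\int\frac{v^2}f+C\delta_\eta(t)^2 .
\]
As $2\omega<\omega_0$, integration gives $\|v(t)\|_{L^2}\leq C\delta_\eta(t)$. Interior estimates on $[t-1,t]$ finish the proof.
\end{proof}

We abbreviate $\delta(t):=\delta_{\xi(t)}(t)$. Then
\begin{equation}\label{eq:delta}
\delta(t)\leq e^{-\omega t}+k\int_0^\infty e^{-\omega|t-\tau|}|\dot M(\tau)|\,d\tau .
\end{equation}
The speed $|\dot M|$ is controlled by the Lyapunov functional of H\"ofer \cite{Hof}. Put
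\[
q:=\log m-h,\qquad Q(t):=\int|\nabla q|^2m,\qquad \mathcal E(t):=\mathcal F(m(t))-\tfrac12Q(t).
\]

\begin{lemma}[H\"ofer's identity]\label{lem:lyapunov}
For $t>0$ we have $m_t=\dv(m\nabla q)$, $|\dot M|^2\leq Q$, and $\dot{\mathcal E}=-\lambda Q$.
\end{lemma}

\begin{proof}
The first claim restates \eqref{eq:FP}, and the second follows from $\dot M=-\int m\nabla q$. We have $\frac d{dt}\mathcal F(m)=\int Rm_t$, where
\[
R:=\lambda\log m-\Delta\log m-\tfrac12|\nabla\log m|^2-\xi\cdot x .
\]
From $(\log m)_t=\Delta q+\nabla\log m\cdot\nabla q$ and \eqref{eq:HJB} we get $q_t=\lambda q+\frac12|\nabla q|^2-R$. Hence
\[
\tfrac12\dot Q=\int\bigl(\tfrac12|\nabla q|^2-q_t\bigr)m_t=\int(R-\lambda q)m_t=\frac d{dt}\mathcal F(m)+\lambda Q .\qedhere
\]
\end{proof}

Since $\mathcal E$ is bounded on $[1,\infty)$, we have $\int_1^\infty Q<\infty$. Moreover, $\dot M$ is bounded by \eqref{eq:grad} and \eqref{eq:Mdot}. So \eqref{eq:delta} and the Cauchy--Schwarz inequality give
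\begin{equation}\label{eq:delta-Q}
\delta(t)^2\leq Ce^{-2\omega t}+C\int_1^\infty e^{-\omega|t-\tau|}Q(\tau)\,d\tau\longrightarrow0 .
\end{equation}
By Lemma~\ref{lem:frozen},
\begin{equation}\label{eq:Psi-small}
\bigl|\Psi'(|\xi(t)|)\bigr|=\bigl|M(t)-M(f^{\xi(t)})\bigr|\leq C\delta(t)\qquad(t\geq2).
\end{equation}
The function $|\xi|$ is continuous, and $\Psi'$ has at most two zeros. Therefore either $\xi(t)\to0$, or $k>k_c$ and $|\xi(t)|\to\zeta_*$. We treat the two cases separately.

\subsection{Flows that approach the synchronized orbit}\label{subsec:sync}

\begin{proposition}[Exponential convergence]\label{prop:sync}
Let $k>k_c$ and $|\xi(t)|\to\zeta_*$. There are $\nu=\nu(d,\lambda,k)>0$ and $\ee\in\Sd$ such that $\|m(t)-f^{\zeta_*\ee}\|_{C^j}=O(e^{-\nu t/2})$ for every $j$.
\end{proposition}

\begin{proof}
Because $\Psi''(\zeta_*)>0$, estimate \eqref{eq:Psi-small} gives $\bigl||\xi(t)|-\zeta_*\bigr|\leq C\delta(t)$ for all $t$ beyond some $t_0\geq2$. By Lemma~\ref{lem:frozen}, both $\mathcal D(m(t)|f^{\xi(t)})$ and $Q(t)$ are at most $C\delta(t)^2$. So \eqref{eq:F-split} shows that $|\mathcal E(t)-\Psi(\zeta_*)|\leq C\delta(t)^2$. In particular $\mathcal E(t)\to\Psi(\zeta_*)$, and Lemma~\ref{lem:lyapunov} together with \eqref{eq:delta-Q} yields
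\[
\int_t^\infty Q\leq Ce^{-2\omega t}+C\int_1^\infty e^{-\omega|t-\tau|}Q(\tau)\,d\tau\qquad(t\geq t_0).
\]
Let $0<\nu\leq\omega/2$, $T>t_0$, and $\psi(t):=e^{\nu\min(t,T)}$. Then $\dot\psi\leq\nu\psi$ and $\psi(t)\leq e^{\nu|t-\tau|}\psi(\tau)$. Multiplying the last inequality by $\psi(t)$ and integrating over $t\geq t_0$, we obtain
\[
\frac1\nu\int_{t_0}^\infty\bigl(\psi-\psi(t_0)\bigr)Q\leq C_0+C_0\int_1^\infty\psi Q,
\]
where $C_0$ depends only on $d,\lambda,k$. Choose $\nu\leq1/(2C_0)$, absorb $C_0\int_{t_0}^\infty\psi Q$ into the left side, and let $T\to\infty$. This gives $\int_1^\infty e^{\nu t}Q\,dt<\infty$. Consequently $\int_t^\infty|\dot M|=O(e^{-\nu t/2})$, so $\xi(t)$ converges at this rate to a point $\zeta_*\ee$. Now apply Lemma~\ref{lem:frozen} with $\eta=\zeta_*\ee$.
\end{proof}

\subsection{Flows that approach the uniform law}\label{subsec:unif}

In this subsection we assume that $M(t)\to0$ and $M\not\equiv0$. Constants may now depend on the flow. Set
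\[
S(t):=\sup_{\tau\geq t}|M(\tau)|,\qquad
\varepsilon(t):=\sup_{\tau\geq t}\bigl(\|m(\tau)-1\|_\infty+\|\nabla h(\tau)\|_\infty\bigr).
\]
Lemma~\ref{lem:frozen} with $\eta=0$ shows that $\varepsilon(t)\to0$. By \eqref{eq:grad} and \eqref{eq:Mdot}, $\|\nabla h\|_\infty+|\dot M|\leq CS$. Since
\begin{equation}\label{eq:S}
S(t_1)\leq S(t_2)+\int_{t_1}^{t_2}|\dot M|\qquad(t_1\leq t_2),
\end{equation}
Gronwall's inequality gives $S(0)\leq e^{Ct}S(t)$. In particular, $S(t)>0$ for all $t$.

Let $P(t):=\int\nabla h\,dx=d\int xh\,dx$. From \eqref{eq:HJB} and \eqref{eq:Mdot},
\begin{equation}\label{eq:ODE}
\dot M=-d\,M+P+N_1,\qquad \dot P=-\frac{d\,k}{d+1}M+(d+\lambda)P-N_2,
\end{equation}
where
\begin{equation}\label{eq:N}
N_1:=\int(m-1)\nabla h\,dx,\qquad N_2:=\frac d2\int x|\nabla h|^2dx,\qquad |N_1|+|N_2|\leq C\varepsilon S .
\end{equation}
The $2\times2$ matrix $\mathbf B$ of the linear part has characteristic polynomial $z^2-\lambda z+\frac d{d+1}(k-k_c)$.

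\begin{proposition}[Exclusion of the supercritical case]\label{prop:repel}
Under the assumptions of this subsection, $k\leq k_c$.
\end{proposition}

\begin{proof}
If $k>k_c$, both eigenvalues of $\mathbf B$ have positive real part. As $(M,P)$ is bounded,
\[
(M,P)(t)=-\int_t^\infty e^{-(\tau-t)\mathbf B}(N_1,-N_2)(\tau)\,d\tau .
\]
Hence $S\leq C\varepsilon S$, which is impossible for large $t$.
\end{proof}

Let $\theta\geq0$ solve $\theta(\theta+\lambda)=\frac d{d+1}(k_c-k)$. In the variables
\[
W:=(d-\theta)M-P,\qquad y:=M+\frac W{\lambda+2\theta},
\]
the system \eqref{eq:ODE} becomes
\begin{equation}\label{eq:diag}
\dot W=(\lambda+\theta)W+(d-\theta)N_1+N_2,\qquad
\dot y=-\theta y+\frac{(d+\lambda+\theta)N_1+N_2}{\lambda+2\theta}.
\end{equation}
Since $W$ is bounded, integration from infinity gives
\begin{equation}\label{eq:W}
|W(t)|\leq C\sup_{\tau\geq t}\bigl(|N_1(\tau)|+|N_2(\tau)|\bigr)\leq C\varepsilon(t)S(t).
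\end{equation}
Thus $\bar y(t):=\sup_{\tau\geq t}|y(\tau)|$ satisfies $\bar y/S\to1$. We will use the following observation.
\begin{itemize}
\item[$(*)$] If $\frac d{dt}|y|^2<0$ at all large times at which $|y|=\bar y$, then $|y|=\bar y$ at all large times.
\end{itemize}
Indeed, $|y|$ attains its maximum over $[t,\infty)$. At an interior maximum point we would have $|y|=\bar y$ and $\frac d{dt}|y|^2=0$.

\begin{proposition}[Subcritical decay]\label{prop:sub}
If $k<k_c$, then $e^{\theta t}M(t)$ has a nonzero limit.
\end{proposition}

\begin{proof}
Here $\theta>0$ and $|\dot y+\theta y|\leq C\varepsilon\bar y$. So $(*)$ applies, and $|\dot y+\theta y|\leq C\varepsilon|y|$ with $y\neq0$ for large $t$. It follows that $y$, and hence $S$, decays exponentially. By Lemma~\ref{lem:frozen}, so does $\varepsilon$. The vector $z:=e^{\theta t}y$ satisfies $|\dot z|\leq C\varepsilon|z|$ with $\varepsilon$ integrable at infinity, so it has a nonzero limit. By \eqref{eq:W}, $e^{\theta t}M$ has the same limit.
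\end{proof}

\begin{proposition}[Critical decay]\label{prop:crit}
Let $k=k_c$ and $b_0:=\frac{d(d+1)\Lambda}{(d+3)\lambda}$, with $\Lambda$ as in Theorem~\ref{thm:dynamic}. Then $\sqrt{2b_0t}\,M(t)$ converges to a unit vector.
\end{proposition}

\begin{proof}
Let $N_i^\eta$ denote the integrals in \eqref{eq:N} evaluated at $(f^\eta,h^\eta)$. We first expand them for small $\eta$. Write $n:=d+1$, $r:=1/(2n+\lambda)$, and $\eta=(d+\lambda)\ell\,\ee$ with $\ell\geq0$. Since $\Delta s=-d\,s$ and $\Delta(s^2-\frac1n)=-2n(s^2-\frac1n)$, equation \eqref{eq:cell} gives
\[
U=\ell-r\ell^2s+O(\ell^3),\qquad f^\eta=1+\ell s+\frac{1-r}2\ell^2\Bigl(s^2-\frac1n\Bigr)+O(\ell^3).
\]
By symmetry, $N_1^\eta=\ee\int(f^\eta-1)aU\,dx$ and $N_2^\eta=\frac d2\ee\int saU^2dx$. Using $\int a\,dx=\frac dn$ and $\int s^2a\,dx=\frac d{n(n+2)}$, we find
\[
N_1^\eta=-\frac{d(1+d\,r)}{n^2(n+2)}\ell^3\ee+O(\ell^4),\qquad
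N_2^\eta=-\frac{d^2r}{n(n+2)}\ell^3\ee+O(\ell^4).
\]
For $\eta=\xi=k_cM$ we have $\ell\ee=nM$, and therefore
\begin{equation}\label{eq:N-frozen}
N_i^\xi=O(|M|^3),\qquad (d+\lambda)N_1^\xi+N_2^\xi=-\lambda b_0|M|^2M+O(|M|^4).
\end{equation}

Next we show that $S$ varies slowly. Since $\theta=0$, we have $\dot M=N_1-W=O(\varepsilon S)$. As $\varepsilon\to0$ and $S>0$, inequality \eqref{eq:S} and Gronwall's inequality imply
\[
S(\tau)\leq Ce^{\omega|t-\tau|/4}S(t)\qquad\text{for all }t,\tau\geq0 .
\]
Taking $\tau=0$ gives $e^{-\omega t}=O(S^4)$.

Suppose that $\dot M=O(S^j)$ for some $j\in\{1,2,3\}$. Then $\delta=O(S^j)$ by \eqref{eq:delta} and the slow variation of $S$. The integrals $N_i$ are quadratic in $(m-1,\nabla h)$, so Lemma~\ref{lem:frozen} gives
\begin{equation}\label{eq:N-close}
N_i(t)-N_i^{\xi(t)}=O\bigl(\delta\,(|\xi|+\delta)\bigr)=O(S^{j+1}).
\end{equation}
By \eqref{eq:N-frozen} and \eqref{eq:W}, the quantities $N_i$, $W$, and $\dot M=N_1-W$ are then $O(S^{\min(j+1,3)})$. The supposition holds for $j=1$, hence for $j=2$, and hence for $j=3$. Thus $y=M+O(S^3)$, and \eqref{eq:diag}, \eqref{eq:N-frozen}, and \eqref{eq:N-close} yield
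\[
\dot y=-b_0|y|^2y+O(\bar y^4).
\]
By $(*)$ we may replace $\bar y$ by $|y|$ for large $t$. Then $\frac d{dt}|y|^{-2}=2b_0+O(|y|)$, so $2b_0t|y|^2\to1$. The derivative of $y/|y|$ is $O(|y|^3)=O(t^{-3/2})$, so this direction converges as well.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:dynamic}]
If $k>k_c$, Proposition~\ref{prop:repel} rules out $\xi(t)\to0$, and Proposition~\ref{prop:sync} gives (i). If $k\leq k_c$, then $\xi(t)\to0$. Propositions~\ref{prop:sub} and~\ref{prop:crit} give the asymptotics of $M$, and Lemma~\ref{lem:frozen} with $\eta=0$ gives the bounds on $m-1$. In the original time variable, $t$ is replaced by $\sigma^2t/2$ and $\vartheta=\sigma^2\theta/2$. This produces the constants in (ii) and (iii).
\end{proof}

\section{Proof of Theorem~\ref{thm:second}}\label{sec:second}

\subsection{Uniqueness up to the second threshold}

We need to know how far the uniform law must be transported to create a given order parameter. The proof uses the Hopf--Lax semigroup, a familiar route to transport inequalities \cite{BGL}, followed by a rearrangement.

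\begin{lemma}[Transport inequality]\label{lem:transport}
Let $X$ and $X'$ be random points of $\Sd$, with $X$ uniformly distributed. Then
\[
|\E X'|^2\leq\frac d{d+1}\,\E\dist(X,X')^2,
\]
where $\dist$ is the geodesic distance.
\end{lemma}

\begin{proof}
Choose $\ee\in\Sd$ with $\E X'=|\E X'|\ee$, and let $\Theta,\Theta'$ be the distances from $\ee$ to $X,X'$. For $\tau>0$ and $0<\varphi<\pi$, set
\[
H_\tau(\varphi):=\max_{0\leq y\leq\pi}\Bigl(\cos y-\frac{(\varphi-y)^2}{2\tau}\Bigr).
\]
A maximizer is interior and solves $\Gamma(y)=\varphi$, where $\Gamma(y):=y+\tau\sin y$. The function $\Gamma$ is concave and $\Gamma(\pi)=\pi>\varphi$. So there is exactly one solution $y_\tau(\varphi)$, and $\Gamma'>0$ there. Hence $y_\tau$ is smooth in $\tau$, and
\[
\partial_\tau H_\tau=\tfrac12\sin^2y_\tau,\qquad \lim_{\tau\downarrow0}H_\tau(\varphi)=\cos\varphi .
\]
Let $0<\alpha<\pi/2$ and suppose that $\sin y_\tau(\varphi)>\sin\alpha$. Then $\alpha<y_\tau<\pi-\alpha$ and $\varphi>\Gamma(\alpha)$. By concavity, $\Gamma(\pi-\alpha)\geq\min(\Gamma(y_\tau),\Gamma(\pi))=\varphi$. So $\varphi$ lies in the interval $[\Gamma(\alpha),\Gamma(\pi-\alpha)]$, whose length is $\pi-2\alpha$. The density of $\Theta$ is proportional to $\sin^{d-1}$ on $[0,\pi]$, so no interval of this length is more likely than $(\alpha,\pi-\alpha)$. It follows that $\sin y_\tau(\Theta)$ is stochastically dominated by $\sin\Theta$, and
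\[
\E\sin^2y_\tau(\Theta)\leq\E\sin^2\Theta=\frac d{d+1}.
\]
We integrate in $\tau$ and use $\E\cos\Theta=0$ and $|\Theta-\Theta'|\leq\dist(X,X')$ to get
\[
|\E X'|=\E\cos\Theta'\leq\E H_\tau(\Theta)+\frac{\E(\Theta-\Theta')^2}{2\tau}
\leq\frac\tau2\cdot\frac d{d+1}+\frac{\E\dist(X,X')^2}{2\tau}.
\]
Minimizing over $\tau$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:second}\textup{(i)}]
Let $m(0)=1$ and $k\leq k_s$. Then $m$ is a positive classical solution up to $t=0$, and $Q$ and $\mathcal E$ are bounded and continuous on $[0,\infty)$. By Lemma~\ref{lem:lyapunov}, $\frac d{dt}(e^{-\lambda t}\mathcal E)=-\lambda e^{-\lambda t}(\mathcal F(m)+\frac12Q)$. Since $\mathcal F(1)=0$,
\begin{equation}\label{eq:action}
\lambda\int_0^\infty e^{-\lambda t}\bigl(2\mathcal F(m(t))+Q(t)\bigr)dt=2\mathcal E(0)=-Q(0)\leq0 .
\end{equation}

Put $L(t):=\int_0^t\sqrt Q$, which grows at most linearly. Let $X_0$ be uniform, and solve $\dot X_t=-\nabla q(t,X_t)$. By Lemma~\ref{lem:lyapunov}, $X_t$ has law $m(t)$, and Minkowski's inequality gives $\E\dist(X_0,X_t)^2\leq L(t)^2$. So $|M|^2\leq\frac d{d+1}L^2$ by Lemma~\ref{lem:transport}. As $k-k_c\leq\frac{d+1}{4d}\lambda^2$, inequality \eqref{eq:F-lower} gives $2\mathcal F(m)\geq-\lambda^2L^2/4$. We insert this into \eqref{eq:action} and integrate by parts, using $L(0)=0$:
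\[
0\geq\int_0^\infty e^{-\lambda t}\Bigl(\dot L^2-\frac{\lambda^2}4L^2\Bigr)dt=\int_0^\infty e^{-\lambda t}\Bigl(\dot L-\frac\lambda2L\Bigr)^2dt .
\]
Hence $\dot L=\lambda L/2$, so $L\equiv0$ and $m\equiv1$.
\end{proof}

\subsection{Synchronization above the second threshold}

We use the variational structure of potential games \cite{LL}, written in terms of the field $\xi$.

\begin{proof}[Proof of Theorem~\ref{thm:second}\textup{(ii)}]
Let $k>k_s$ and fix $\mu_0$. By Theorem~\ref{thm:dynamic}, it is enough to construct an equilibrium flow from $\mu_0$ that is not incoherent.

Denote by $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ the inner product and norm of $L^2((0,\infty),e^{-\lambda t}dt)$. Consider feedbacks $\alpha(t,x)$ whose spatial derivatives of all orders are bounded and continuous. For each of them let $\mu^\alpha$ solve $\partial_t\mu=\Delta\mu-\dv(\mu\alpha)$ from $\mu_0$, let $M^\alpha$ be its order parameter, and set
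\[
\mathcal C(\alpha):=\frac12\int_0^\infty e^{-\lambda t}\int|\alpha|^2d\mu^\alpha_t\,dt,\qquad
\mathcal G(\xi):=\sup_\alpha\bigl(\langle\xi,M^\alpha\rangle-\mathcal C(\alpha)\bigr)-\frac{\|\xi\|^2}{2k}.
\]
Let $\mathcal K$ be the set of fields with $|\xi|\leq k$ and Lipschitz constant at most $k(d+k/\lambda)$. This set is compact for $\|\cdot\|$, and $\mathcal G$ is continuous because $|M^\alpha|\leq1$. Let $\xi$ maximize $\mathcal G$ on $\mathcal K$, and let $h$ solve \eqref{eq:HJB}. Integrating \eqref{eq:HJB} against $e^{-\lambda t}\mu^\alpha_t$ gives
\[
\langle\xi,M^\alpha\rangle-\mathcal C(\alpha)=\int h(0)\,d\mu_0-\frac12\int_0^\infty e^{-\lambda t}\int|\alpha-\nabla h|^2d\mu_t^\alpha\,dt,
\]
so the supremum is attained at $\alpha=\nabla h$. For this $\alpha$, the field $\tilde\xi:=kM^\alpha$ belongs to $\mathcal K$ by \eqref{eq:grad} and \eqref{eq:Mdot}. Using the same $\alpha$ as a competitor for $\tilde\xi$, we obtain
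\[
\mathcal G(\tilde\xi)\geq\mathcal G(\xi)+\frac1{2k}\|\tilde\xi-\xi\|^2 .
\]
Thus $\tilde\xi=\xi$, and $\mu^\alpha$ is an equilibrium flow. If $M(\mu_0)\neq0$, we are done. If $M(\mu_0)=0$, it remains to show that $\max_{\mathcal K}\mathcal G>\mathcal G(0)=0$.

For $\psi=e^{\lambda t/2}\chi$ with $\chi\in C_c^\infty(0,\infty)$, we have $\|\psi\|^2=\int\chi^2$ and $\|\dot\psi+d\,\psi\|^2=\int\dot\chi^2+(d+\lambda/2)^2\int\chi^2$. Since $k>k_s$, a slowly varying $\chi$ gives
\[
\Gamma_0:=\frac k2\|\psi\|^2-\frac{d+1}{2d}\|\dot\psi+d\,\psi\|^2>0 .
\]
Fix such a $\psi$, and a unit vector $\ee$, and let $s=x\cdot\ee$. For large $T$, put $\psi_T:=\psi(\cdot-T)$ and
\[
\xi_T:=\frac kT\,\psi_T\,\ee\in\mathcal K,\qquad \alpha_T:=\frac{d+1}{d\,T}\,(\dot\psi_T+d\,\psi_T)\,\nabla s .
\]
The function $J(t):=\frac{d+1}d\int(1-s^2)\,d\mu_t^{\alpha_T}$ satisfies $\dot J=-2(d+1)(J-1)+O(1/T)$. Hence $J=1+O(1/T)$ on $[T,\infty)$. Next, $r:=M^{\alpha_T}\cdot\ee$ solves
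\[
\dot r+d\,r=T^{-1}(\dot\psi_T+d\,\psi_T)J,\qquad r(0)=0,
\]
so $r=\psi_T/T+O(T^{-2})$ uniformly in time. Using $\alpha_T$ as a competitor, we conclude that
\[
\mathcal G(\xi_T)\geq T^{-2}e^{-\lambda T}\bigl(\Gamma_0+O(1/T)\bigr)>0
\]
for large $T$.
\end{proof}

\begin{remark}[The role of the discount]\label{rem:waves}
Theorem~\ref{thm:static} holds for $\beta=0$, but convergence of flows fails there. Periodic equilibria of undiscounted synchronization games appear in \cite{YMMS,HS}, and for $d=1$ they can be written down as follows. Let $\lambda=0$ and $k>k_c=2$, and choose $\varpi\neq0$ with $k>2(1+\varpi^2)$. Let $\psi>0$ be the principal periodic eigenfunction in
\[
2\psi''-2\varpi\psi'+\zeta\cos\varphi\;\psi=c\,\psi .
\]
The probability density $f$ proportional to $\psi(\varphi)\psi(-\varphi)$ is even. Its cosine moment is continuous in $\zeta$, is bounded by $1$, and equals $\zeta/(2+2\varpi^2)+O(\zeta^2)$ near $0$. So it equals $\zeta/k$ for some $\zeta>0$. For this $\zeta$, the pair $h=2\log\psi(\varphi-\varpi t)-ct$, $m=f(\varphi-\varpi t)$ solves \eqref{eq:HJB}--\eqref{eq:FP}, and $m$ rotates forever.
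\end{remark}

\end{document}
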